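\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\opt}{\textsc{opt}}
\newcommand{\mix}{\textsc{mix}}

\title{A Short Proof of Near-Optimal Bounds for\\ Online Caching with Machine Learned Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online caching with machine learned advice, every request comes with a prediction of when the same page will next be requested. Rohatgi showed that a competitive ratio of $O(1+\min(1,(\eta/\opt)/k)\log k)$ is achievable, where $k$ is the cache size, $\eta$ is the $\ell_1$ prediction error, and $\opt$ is the optimal offline cost. Later proofs give stronger bounds, using either a matching between two caches or an analysis of eviction chains.

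We give a self-contained proof of about one page that needs neither. It analyzes a single algorithm by counting the pages missing from its cache, and gives the ratio $20+12\min((\eta/\opt)/k,\log_2 k)$. We also give a short proof of Rohatgi's accompanying lower bound.
\end{abstract}

\section{Introduction}

An algorithm for \emph{online caching} serves a sequence of page requests with a cache of $k$ pages, and pays whenever the requested page is not in the cache. With no information about the future, the best competitive ratio is $k$ for deterministic algorithms \cite{ST85} and $\Theta(\log k)$ for randomized ones \cite{Fiat91}.

Lykouris and Vassilvitskii \cite{LV18} asked how much can be gained from a predictor which announces, with each request, the next arrival time of that page. The algorithm is not told the total error $\eta$ of these predictions. It should have a constant competitive ratio when $\eta$ is small, and a ratio of $O(\log k)$ however large $\eta$ is. They achieved $O(1+\min(\sqrt{\eta/\opt},\log k))$, and Rohatgi then showed that much larger errors can be tolerated:

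\begin{theorem}[\cite{Rohatgi20}]\label{thm:rohatgi}
Caching with predictions of $\ell_1$ error at most $\eta$ admits a randomized online algorithm with competitive ratio
$$O\left(1+\min\left(1,\frac{\eta/\opt}{k}\right)\log k\right).$$
\end{theorem}

Wei \cite{Wei20} gave a simpler algorithm and improved the ratio to $O(1+\min((\eta/\opt)/k,\log k))$. Skachkov, Ponomaryov, Dorn and Demin sharpened the analysis of that algorithm \cite{SPDD24}, and recently determined the optimal dependence on $\eta/\opt$ \cite{SPDD26}.

Our contribution is a simpler proof of Theorem~\ref{thm:rohatgi}. It gives Wei's stronger form at no extra cost:

\begin{theorem}\label{thm:main}
There is a randomized online algorithm whose expected number of cache misses, on every input, is at most
$$20\,\opt+12\min\left(\frac{\eta}{k},\ \opt\cdot\log_2 k\right).$$
\end{theorem}

Theorem~\ref{thm:rohatgi} follows because $\min(x,\log_2 k)\le\min(1,x)\log_2 k$ for all $x\ge 0$ and all integers $k\ge1$. The proof uses no outside result, and its only probabilistic tool is linearity of expectation. We claim no improvement on the known bounds: Wei's constants are better than ours, and the bound of \cite{SPDD26} is asymptotically stronger.

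\subsection{Roadmap}

Section~\ref{sec:prelim} defines the model and proves two standard facts. Section~\ref{sec:technique} explains the idea and compares it with earlier proofs. Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which is not needed for that theorem, proves the lower bound of \cite{Rohatgi20}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traditional caching}

The requests $z_1,\dots,z_n$ arrive one at a time, and the cache starts empty. A request to a page outside the cache is a \emph{miss}. The page must then be loaded, and if the cache is full, another page must be evicted. We write $\opt$ for the fewest misses possible when the sequence is known in advance. An algorithm is \emph{$\alpha$-competitive} if its expected number of misses is at most $\alpha\cdot\opt$ plus a constant independent of the input.

As usual \cite{BE98}, we may let an algorithm load pages that have not been requested.

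\begin{lemma}\label{lem:lazy}
Let $A$ be an online algorithm that may load pages at any time. There is an ordinary online algorithm whose number of misses is at most the number of loads made by $A$.
\end{lemma}

\begin{proof}
Simulate $A$. On a miss with a full cache, let $A$ serve the request, and then evict a page that $A$ does not hold. One exists, since $A$ holds the requested page and at most $k-1$ others. Whenever we miss on a page $p$, the algorithm $A$ holds $p$, but it did not when we last evicted $p$ (or at the start, if we never have). So $A$ loaded $p$ in between, and different misses are charged to different loads.
\end{proof}

\subsection{ML advice}

Together with $z_i$, the algorithm receives a prediction $h_i$ of the next time $y_i>i$ at which this page is requested; if there is no such time, $y_i=n+1$. The total error is $\eta=\sum_i|h_i-y_i|$. Requests and predictions are fixed independently of the algorithm's coins.

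Call a prediction \emph{good} if $|h_i-y_i|\le k/4$, and \emph{bad} otherwise. There are at most $4\eta/k$ bad predictions, and this is all that we will use about $\eta$.

\subsection{Phases and marks}

Cut the input greedily into \emph{phases}, each a longest run of requests containing at most $k$ distinct pages. Let $P_r$ be the set of pages requested in phase $r$, with $P_0=\emptyset$. Then $|P_r|=k$ for every phase except possibly the last. Let $c_r=|P_r\setminus P_{r-1}|\ge1$. A page is \emph{marked} if it has been requested in the current phase, whether or not it is still cached.

\begin{lemma}[\cite{Fiat91}]\label{lem:clean}
$\sum_r c_r\le 2\,\opt$.
\end{lemma}

\begin{proof}
Any algorithm misses at least $c_1$ times in phase $1$. For $r\ge2$, phases $r-1$ and $r$ together contain $k+c_r$ distinct pages, so it misses at least $c_r$ times in them. Summing counts each phase at most twice.
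\end{proof}

\section{Our techniques and related work}\label{sec:technique}

Suppose that phase $r$ begins with $P_{r-1}$ in the cache, and put $c=c_r$. Throughout the phase, exactly $c$ pages of $P_{r-1}\cup P_r$ are outside the cache. So at most $c$ of the pages evicted in any time interval can stay out until its end. The interval therefore costs $O(c)$ if each eviction lasts that long with constant probability. Evicting a random unmarked page achieves this on each of $O(\log k)$ intervals that cover the phase. Evicting a uniformly random page achieves it on any interval of length $k/2$.

The main observation is that \emph{one} interval of length $k/2$ is all that the predictions leave uncovered. Center it at the $c$-th largest good prediction for the pages of $P_{r-1}$. Both before and after this interval, the unmarked cached page with the latest prediction either has a bad prediction or has one of the $c$ largest good ones. Each such page can be evicted while unmarked only once. The algorithm need not know where the interval lies, since it can choose among the three rules at random.

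The earlier proofs need more machinery.
\begin{itemize}
\item Rohatgi \cite{Rohatgi20} decomposes the misses into eviction chains, matches chains with unrequested pages, and controls the double counting of errors across phases. He then combines his algorithm with an $O(\log k)$-competitive one through a black-box theorem.
\item Wei \cite{Wei20} maintains a matching between the online and offline caches, and verifies a three-term potential by case analysis. He also needs a lemma relating inversions to $\ell_1$ error, a black-box combiner, and a second algorithm. The analysis in \cite{SPDD24} builds on such a matching and also needs the combiner.
\item The closest work is the analysis of \textsc{RankOracle} in \cite[Lemma 3.2]{SPDD26}, whose per-phase bound also implies Theorem~\ref{thm:rohatgi}. To get the optimal dependence on $\eta$, it samples by weighted rank and from refilled groups of overdue pages. It follows eviction chains, and bounds three kinds of successful draws separately, using weighted medians and concavity.
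\end{itemize}

The ingredients of our algorithm are not new. Evicting a random unmarked page is due to \cite{Fiat91}, and evicting the unmarked page with the latest prediction is due to \cite{LV18}. Rohatgi \cite{Rohatgi20} uses both, and adds a uniformly random eviction to get past a short stretch of requests. \textsc{RankOracle} \cite{SPDD26} also chooses uniformly among three rules, and its analysis also counts errors of size $\Omega(k)$, draws that succeed with probability $1/6$, and windows of length $k/2$. A coin flip between advice and random marking appears in \cite{DEGPS26}. Reloading the marked pages after a phase, and dividing a phase by halving, both appear in \cite{SE24}. What we add is the single-interval argument (Lemma~\ref{lem:advice}). It lets the whole analysis run on sets and intervals that are fixed by the input.

\section{Predictive algorithm}\label{sec:algo}

\paragraph{Algorithm description}
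In phase $1$, the algorithm \mix{} just loads the requested pages. Before serving the first request of a phase $r\ge2$, it \emph{resets} its cache to $P_{r-1}$. It ranks the pages of $P_{r-1}$ by their last predictions in phase $r-1$, with later predictions ranked higher and ties broken in a fixed way. On each miss in the phase, it applies one of the following rules, each with probability $1/3$:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item evict the highest-ranked unmarked page in the cache;
\item evict a uniformly random page in the cache;
\item evict a uniformly random unmarked page in the cache.
\end{enumerate}
The rules are well defined. A phase has at most $k$ distinct pages and the missed page is not cached, so some cached page is unmarked. Every unmarked cached page has been there since the reset, so it has a rank.

\paragraph{Algorithm analysis}
Fix a phase $r\ge2$ and write $c=c_r$. During the phase, the cache consists of $k$ of the $k+c$ pages in $P_{r-1}\cup P_r$. Call the other pages of this set \emph{holes}. There are always exactly $c$ holes.

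Let $I$ be an interval of times in the phase, determined by the input. An eviction in $I$ \emph{lasts} if the evicted page is not requested in the rest of $I$.

\begin{lemma}\label{lem:holes}
Suppose that at every miss in $I$, whatever the execution so far, the eviction lasts with probability at least $1/6$. Then the expected number of misses in $I$ is at most $6c$.
\end{lemma}

\begin{proof}
The lasting evictions remove distinct pages, all of which are holes at the end of $I$. So there are at most $c$ of them, and
$$\sum_{t\in I}\Pr[\text{miss at }t]\le 6\sum_{t\in I}\Pr[\text{lasting eviction at }t]\le 6c.\qedhere$$
\end{proof}

We first bound the cost of the phase without using the predictions.

\begin{lemma}\label{lem:robust}
The expected number of misses in the phase is at most $6c(1+\log_2k)$.
\end{lemma}

\begin{proof}
Let $d(t)$ be the number of distinct pages requested in the phase up to and including time $t$, and let $u(t)=k+1-d(t)$. Then $u$ is non-increasing and $1\le u\le k$. So the phase splits into at most $1+\log_2k$ intervals $I_j=\{t: 2^j\le u(t)<2^{j+1}\}$.

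Consider a miss at $t\in I_j$. At most $d(t)-1$ cached pages are marked, so at least $u(t)$ are unmarked. Fewer than $u(t)/2$ of these are requested in the rest of $I_j$, since each one lowers $u$ by one and $u$ stays at least $2^j>u(t)/2$. Hence an eviction by rule (3) lasts with probability at least $1/2$. That rule is chosen with probability $1/3$, so Lemma~\ref{lem:holes} applies to each $I_j$.
\end{proof}

Next we use the predictions. The \emph{prediction of} a page in $P_{r-1}$ means the one by which it was ranked, and the page is good or bad according to that prediction. Let $b_r$ be the number of bad pages in $P_{r-1}$.

\begin{lemma}\label{lem:advice}
The expected number of misses in the phase is at most $9c+3b_r$.
\end{lemma}

\begin{proof}
Let $G$ consist of the $c$ highest-ranked good pages, and let $X$ consist of $G$ and the bad pages. Let $T$ be the smallest prediction of a page in $G$, and let $I$ be the set of times $t$ in the phase with $|t-T|\le k/4$. (If there are fewer than $c$ good pages, take $X=P_{r-1}$ and $I=\emptyset$; the claim below about $X$ is then trivial.)

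After a miss in $I$, at most $k/2$ requests remain in $I$. So an eviction by rule (2) lasts with probability at least $1/2$. By Lemma~\ref{lem:holes}, the expected number of misses in $I$ is at most $6c$.

We claim that at a miss at a time $t\notin I$, rule (1) would evict a page of $X$.
\begin{itemize}
\item Suppose $t<T-k/4$. No page of $G$ is requested in the phase before time $T-k/4$, so all $c$ of them are unmarked and differ from $z_t$. Since $z_t$ is one of the $c$ holes, some page of $G$ is cached. The page chosen by rule (1) ranks at least as high as that one, so it is either bad or in $G$.
\item Suppose $t>T+k/4$. Each page of $P_{r-1}\setminus X$ is good and has prediction at most $T$, so it was requested in this phase by time $T+k/4$. Hence every unmarked cached page is in $X$.
\end{itemize}
A page is evicted while unmarked at most once in the phase, because it can only return marked. So outside $I$, rule (1) is applied at most $|X|\le c+b_r$ times. Each miss applies it with probability $1/3$, so the expected number of misses outside $I$ is at most $3(c+b_r)$.
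\end{proof}

It remains to add up the phases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Phase $1$ costs $c_1$ loads, and the reset after it is free. The reset after a phase $r\ge2$ loads only holes, so it costs at most $c_r$. By Lemmas~\ref{lem:robust} and~\ref{lem:advice}, phase $r$ and this reset together cost at most
$$10c_r+\min(3b_r,\ 6c_r\log_2k)$$
loads in expectation. The number $b_r$ counts only predictions made in phase $r-1$, so $\sum_r b_r\le4\eta/k$. Also $\sum_r c_r\le2\,\opt$ by Lemma~\ref{lem:clean}. Thus \mix{} makes at most $20\,\opt+12\min(\eta/k,\ \opt\cdot\log_2k)$ loads in expectation, and Lemma~\ref{lem:lazy} gives the required algorithm.
\end{proof}

\begin{remark}
The explicit ratio in \cite{Rohatgi20} is $9\min(4+7x+3xH(k),\,2H(k))$, where $x=(\eta/\opt)/k$ and $H(k)$ is the $k$-th harmonic number. Our algorithm meets this too. Its ratio is at most $20+12x$, which handles the first term. For the second, every eviction by rule (3) in the interval $I_0$ of Lemma~\ref{lem:robust} lasts, so $I_0$ costs at most $3c$ rather than $6c$. The ratio is therefore at most $8+12\log_2k\le18H(k)$, using $H(k)\ge\ln k+1/2$.
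\end{remark}

\section{Lower bound}\label{sec:lower}

Rohatgi \cite{Rohatgi20} also proved a lower bound of $\Omega(\log\min(\epsilon/(k\log k),k))$ on inputs with $\eta/\opt\le\epsilon$. We prove it with $k$ in place of $k\log k$, a form already implied by \cite[Theorem 1.2]{SPDD26}. As in \cite{Fiat91,SPDD26}, we reveal pages gradually and replay those already revealed.

Fix an integer $1\le s\le k$. Take $k+1$ pages, of which $s+1$ are \emph{special} and $k-s$ are \emph{fillers}. The input consists of $N$ blocks, each with its own ordering $p_1,\dots,p_{s+1}$ of the special pages. The page $p_1$ is the previous block's $p_{s+1}$ (arbitrary in the first block), and the others are ordered uniformly at random. A block has $s$ rounds of $k$ requests. Round $j$ requests $p_1,\dots,p_j$, then $s-j$ further copies of $p_j$, and then the fillers in a fixed order. Thus $n=Nsk$. The predictions are $h_i=\min(i+k,n+1)$, which do not depend on the orderings.

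\begin{claim}\label{claim:error}
Every such input has $\opt\le N+k$ and $\eta/\opt\le6s^2k$.
\end{claim}

\begin{proof}
The blocks are exactly the phases, so $\opt\ge N/2$ by Lemma~\ref{lem:clean}. Evicting $p_{s+1}$ at the start of each block after the first shows that $\opt\le N+k$.

The predictions for fillers are exact. Each of the $sn/k$ special requests has error at most $k+(y_i-i)$, and the gaps $y_i-i$ of any one page sum to at most $n$. So $\eta\le sn+(s+1)n\le3s^2kN$.
\end{proof}

\begin{theorem}
If a randomized online algorithm is $\alpha$-competitive on the inputs with $\eta/\opt\le\epsilon$, where $\epsilon>0$, then $\alpha=\Omega(\log\min(\epsilon/k,k))$.
\end{theorem}

\begin{proof}
Since $\alpha\ge1$, we may assume $\epsilon\ge6k$. Take $s=\min(k,\lfloor\sqrt{\epsilon/(6k)}\rfloor)$, so that all the inputs above have $\eta/\opt\le\epsilon$.

Consider a round $j\ge2$ of some block, and condition on the execution before it. At least one of the $k+1$ pages is outside the cache; fix one. If it is a filler or one of $p_1,\dots,p_{j-1}$, it is requested in this round. Otherwise it equals $p_j$ with probability $1/(s+2-j)$. So each block costs at least $\sum_{j=2}^{s}1/(s+2-j)=H(s)-1$ misses in expectation. Since $\opt\le N+k$, letting $N\to\infty$ gives $\alpha\ge H(s)-1$. Together with $\alpha\ge1$, this proves the theorem.
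\end{proof}

\begin{thebibliography}{10}

\bibitem{SE24}
K.~Abdel Sadek and M.~Eli\'a\v{s}.
Algorithms for caching and MTS with reduced number of predictions.
In \emph{ICLR}, 2024. arXiv:2404.06280.

\bibitem{BE98}
A.~Borodin and R.~El-Yaniv.
\emph{Online Computation and Competitive Analysis}.
Cambridge University Press, 1998.

\bibitem{DEGPS26}
J.~Dallot, Y.~Emek, Y.~Gil, M.~Pacut, and S.~Schmid.
Online algorithms with unreliable guidance.
arXiv:2602.20706.

\bibitem{Fiat91}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
Competitive paging algorithms.
\emph{Journal of Algorithms}, 12(4):685--699, 1991.

\bibitem{LV18}
T.~Lykouris and S.~Vassilvitskii.
Competitive caching with machine learned advice.
In \emph{ICML}, 2018. arXiv:1802.05399.

\bibitem{Rohatgi20}
D.~Rohatgi.
Near-optimal bounds for online caching with machine learned advice.
In \emph{SODA}, 2020. arXiv:1910.12172.

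\bibitem{SPDD24}
D.~Skachkov, D.~Ponomaryov, Y.~Dorn, and A.~Demin.
Learning-augmented online caching: new upper bounds.
arXiv:2410.01760.

\bibitem{SPDD26}
D.~Skachkov, D.~Ponomaryov, Y.~Dorn, and A.~Demin.
Optimal consistency, robustness, and smoothness for learning-augmented caching.
arXiv:2612.49603.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28(2):202--208, 1985.

\bibitem{Wei20}
A.~Wei.
Better and simpler learning-augmented online caching.
In \emph{APPROX/RANDOM}, 2020. arXiv:2005.13716.

\end{thebibliography}

\end{document}
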